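\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\galg}{g_{\mathrm{alg}}}

\title[Cobordisms between thin and thick torus knots]{A short proof of the cobordism formula for thin and thick torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader, Lewark, Misev and Tru\"ol computed the locally flat cobordism distance between $T(m,m+1)$ and long torus knots on $2$, $3$, $4$ or $6$ strands, up to an error linear in $m$. We derive their result from one application of McCoy's twisting theorem to one closed braid. A commutator identity in the $3$-strand braid group replaces the earlier results on the $4$-genus of thin torus knots, on which the original proof depends.
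\end{abstract}

\maketitle

\section{Introduction}

Signatures bound the topological $4$-genus $g_4$ of a knot from below. For torus knots on $3$, $4$ or $6$ strands, this bound is sharp up to a constant~\cite{BBL}. Building on that fact, Baader, Lewark, Misev and Tru\"ol~\cite{BLMT} showed that signatures also measure the distance between such thin torus knots and thick ones. This note gives a simpler proof of their two theorems, which does not assume the results of~\cite{BBL}.

For knots $K$ and $J$, let $d_\chi(K,J)$ be the minimum of $-\chi$ over all connected, oriented, locally flat cobordisms from $K$ to $J$ in $S^3\times[0,1]$. Equivalently, $d_\chi(K,J)=2g_4(K\#-J)$, where $-J$ is the reversed mirror image of $J$. We write $\sigma_\omega$ for the Levine--Tristram signature at $\omega$, normalized to be positive on positive torus knots, and put $\sigma=\sigma_{-1}$ and $\zeta_3=e^{2\pi i/3}$.

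\begin{theorem}[\cite{BLMT}]\label{even}
Let $k\in\{2,4,6\}$, and let $m,N$ be positive integers such that $N$ is coprime to $k$ and $N\geq \frac{m^2}{k}+\frac{2m^2}{k^3}$. Then
$$\bigl|d_\chi(T(m,m+1),T(k,N))-\sigma(T(k,N))+\sigma(T(m,m+1))\bigr|\leq am+b,$$
where $a,b>0$ do not depend on $k$, $m$ or $N$.
\end{theorem}

\begin{theorem}[\cite{BLMT}]\label{three}
The same estimate holds for $k=3$, with $\sigma_{\zeta_3}$ in place of $\sigma$, whenever $N$ is coprime to $3$ and $N\geq\frac{5}{12}m^2$.
\end{theorem}

We treat the four values of $k$ together. Set $c=\lfloor k^2/4\rfloor$, and let $\omega=-1$ for even $k$ and $\omega=\zeta_3$ for $k=3$. The signatures in question are
\begin{equation}\label{sig}
\begin{aligned}
\sigma_\omega(T(k,N))&=2cN/k+O(1),\\
\sigma_\omega(T(m,m+1))&=2cm^2/k^2+O(m),
\end{aligned}
\end{equation}
by \cite[Theorem~5.2]{GLM} and \cite[Proposition~5.2]{GG}. Here and below, the constants in $O(\cdot)$ are absolute. Since $|\sigma_\omega|\leq 2g_4$ for these $\omega$ (see~\cite{P}), only an upper bound on $d_\chi$ needs proof.

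\begin{remark}
The case $k=3$ has a by-product, which is not needed for the theorems:
$$g_4(T(m,m+1))=m^2/4+O(m).$$
This estimate appears as a hypothesis in the introduction of~\cite{BLMT}, and we have not found it proved elsewhere. It lowers the bound $14/27$ of~\cite{BBL} on the asymptotic ratio of $g_4$ to the Seifert genus to the optimal value $1/2$.

The lower bound follows from~\eqref{sig}. For the upper bound we use the algebraic genus $\galg\geq g_4$ of Feller and Lewark~\cite{FL}. It changes by at most one under a saddle move, and it obeys the twisting bound stated in Section~\ref{proofs}; see~\cite{MC} for both facts. So Proposition~\ref{thin} gives $\galg(T(3,3n+1))\leq 2n+O(1)$. Moreover, satellites satisfy $\galg(P(K))\leq\galg(P(U))+\galg(K)$, where $U$ is the unknot~\cite{FMP,MC}.

Put $f(m)=\galg(T(m,m+1))$, and let $l=\lfloor m/3\rfloor\geq1$. The $(3,3l(l+1))$-cable of $T(l,l+1)$ is $T(3l,3l+3)$, so the $(3,3l(l+1)+1)$-cable is $O(m)$ saddles away from $T(m,m+1)$. Hence $f(m)\leq \frac29m^2+f(l)+O(m)$. As $\frac29+\frac1{36}=\frac14$, induction gives $f(m)\leq m^2/4+O(m)$.
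\end{remark}

The original proof constructs an auxiliary cable knot and computes its signature by Litherland's formula. It then finds the distance from this knot to a thin torus knot, changes the framings of both, and finally passes to larger $N$. Two of these steps invoke~\cite{BBL}. We instead write down one closed braid, for any admissible $N$, and apply McCoy's theorem~\cite{MC} to it.

Several ideas are borrowed. Cabling a crossing change is due to McCoy, and pairing such twists with opposite twists on the thin knot is the idea of~\cite{BLMT}. The moves in Lemma~\ref{coil} and the reduction from four and six strands to three go back to~\cite{BBL}. The new ingredient is the use of the commutator identity~\eqref{comm}. It untwists $3$-strand torus links in a few lines, at the price of a bounded error that~\cite{BBL} avoids. Its closest relative is a computation of Baader and Ryffel~\cite{BR}, who remove sixth powers of generators from these links and are left with a nearly slice power of $\sigma_1\sigma_2^{-1}$. For $k=2$, the smooth version of the problem is solved by Baader and Feller~\cite{BF}.

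\section{Untwisting full twists}\label{proofs}

Let a disc meet an oriented link or tangle transversely, with algebraic intersection number zero. A \emph{positive} (\emph{negative}) \emph{twist} inserts a right-handed (left-handed) full twist into the strands crossing the disc. Changing a positive crossing to a negative one is an example of a positive twist. We use McCoy's theorem in the following form \cite[Theorems~1 and~2]{MC}.

\begin{quote}
\emph{If at most $s$ positive and at most $s$ negative twists turn a knot $K$ into the unknot, then $g_4(K)\leq s$.}
\end{quote}

For a pure braid $\beta$, let $t(\beta)\leq\infty$ be the least number of positive twists that turn $\beta$ into the trivial braid. The twists take place inside the cylinder containing $\beta$, and the intermediate tangles need not be braids. Clearly $t$ is subadditive and invariant under conjugation. By reflecting the cylinder, we see that $t(\beta)$ negative twists trivialize $\beta^{-1}$.

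We write $\sigma_i$ for the Artin generators and $\oplus$ for placing braids side by side. The braid group $B_p$ is included in $B_q$, $q\geq p$, on the first $p$ strands. The full twist $F_p=(\sigma_1\cdots\sigma_{p-1})^p$ is central in $B_p$, and
\begin{equation}\label{rec}
F_{p+1}=F_p\cdot\sigma_p\cdots\sigma_1\sigma_1\cdots\sigma_p .
\end{equation}
In particular, $F_p$ is a product of $\binom p2$ conjugates of $\sigma_1^2$, so $t(F_p)\leq\binom p2$.

\begin{lemma}\label{bundle}
The pure braid $\rho_{k,l}=F_{kl}\,(F_k\oplus\dots\oplus F_k)^{-l}\in B_{kl}$, with $l$ summands, satisfies $t(\rho_{k,l})\leq\binom l2$.
\end{lemma}

\begin{proof}
Give each strand of $F_l$ the framing $1-l$. Then every row of the linking matrix, with the framings on the diagonal, has sum zero. A positive twist whose disc meets the $i$-th strand algebraically $v_i$ times adds $v_iv_j$ to the entry $(i,j)$. This preserves the row sums, because $\sum v_j=0$. So $\binom l2$ positive twists turn the framed braid $F_l$ into the trivial braid with zero framings.

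Now replace every strand by $k$ parallel copies along its framing. All discs still have algebraic intersection number zero. The sequence now starts at $\rho_{k,l}$ and ends at the trivial braid.
\end{proof}

\begin{lemma}\label{coil}
We have $t(F_3^2F_2^{-3})\leq2$ and $t(F_4^3F_3^{-4})\leq4$.
\end{lemma}

\begin{proof}
Let $p\in\{2,3\}$. For $1\leq j\leq p$, put
$$C_j=F_{p+j}(F_p\oplus F_j)^{-1},\qquad D_j=\sigma_{p+j-1}\cdots\sigma_{p+1},$$
with $D_1=1$. In the braid $C_j$, a bundle of $j$ strands travels once around the first $p$ strands. The braid in the statement is $C_1^pF_p^{-1}$, so it suffices to turn $C_1^p$ into $F_p$ by $1+\binom p2$ positive twists.

A strand that travels around $p$ times can be drawn as $p$ strands that travel around once. Precisely, $C_1^p$ is obtained from $C_pD_p$ by closing up the last $p-1$ strands. Indeed, \eqref{rec} gives $C_j=C_{j-1}D_jC_1D_j^{-1}$ for $j\geq 2$, that is,
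$$C_jD_j=C_{j-1}\,\sigma_{p+j-1}\,D_{j-1}C_1 .$$
Closing the last strand removes the single letter $\sigma_{p+j-1}$ by a Reidemeister~I move. Doing this for $j=p,\dots,2$ leaves $C_1^p$.

Now $C_p=\rho_{p,2}(F_p\oplus F_p)$. One twist removes $\rho_{p,2}$, by Lemma~\ref{bundle}, and $\binom p2$ more remove the second copy of $F_p$. What remains is $F_pD_p$, which becomes $F_p$ when its last $p-1$ strands are closed up.
\end{proof}

\begin{proposition}\label{thin}
Let $k\in\{2,3,4,6\}$ and $n\geq0$, with $n$ divisible by $3$ if $k=4$. There is a pure braid $\gamma_{k,n}\in B_k$ with $t(\gamma_{k,n})\leq\lfloor k^2/4\rfloor\,n$, given by a word from which $F_k^n$ arises by deleting at most $24$ letters.
\end{proposition}

\begin{proof}
For $k=2$, take $\gamma_{2,n}=F_2^n$.

For $k=3$, put $w=\sigma_2\sigma_1^{-1}$ and $x=\sigma_1^3\Delta$, where $\Delta=\sigma_1\sigma_2\sigma_1$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and thus takes $w^{-1}$ to $w$. Therefore
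\begin{equation}\label{comm}
[w,x]=wxw^{-1}x^{-1}=w\sigma_1^3w\sigma_1^{-3}=\sigma_2\sigma_1^2\sigma_2\sigma_1^{-4}=F_3F_2^{-3}.
\end{equation}
Define $\gamma_{3,n}=F_3^n\,[w^n,x]$. Deleting the $12$ letters of $x$ and $x^{-1}$ leaves $F_3^n$. In any group $[w^{i+1},x]=w^i[w,x]w^{-i}\,[w^i,x]$. As $F_3$ is central, it follows that $\gamma_{3,n}$ is a product of $n$ conjugates of $F_3[w,x]=F_3^2F_2^{-3}$. So it is pure, and $t(\gamma_{3,n})\leq2n$ by Lemma~\ref{coil}.

For $k=4$ and $k=6$, take
$$\gamma_{4,3j}=(F_4^3F_3^{-4})^j\,\gamma_{3,4j},\qquad
\gamma_{6,n}=\rho_{3,2}^{\,n}\,(\gamma_{3,2n}\oplus\gamma_{3,2n}).$$
Deleting the copies of $x^{\pm1}$ leaves $F_4^{3j}$ and $F_6^n$, respectively. The two lemmas give $t(\gamma_{4,3j})\leq4j+8j=12j$ and $t(\gamma_{6,n})\leq n+8n=9n$.
\end{proof}

A sequence of $s$ oriented saddle moves between two knots is a connected cobordism with $\chi=-s$, so it changes $2g_4$ by at most $s$. We need two standard uses of saddles.
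\begin{enumerate}
\item[(a)] One saddle inserts or deletes a crossing. Thus $p-1$ saddles relate $T(p,q)$ and $T(p,q+1)$.
\item[(b)] If $\gamma$ is a braid on $k$ adjacent strands of a braid $\beta$, then $k$ saddles relate the closure of $\beta\gamma$ to the split union of the closures of $\beta$ and of the $k$-braid $\gamma$. The bands are nested, and join the $i$-th strand entering $\gamma$ to the $i$-th strand leaving it.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{even} and~\ref{three}]
Put $\nu=N/k-m^2/k^2$. In all four cases, the lower bound on $N$ says exactly that $c\nu\geq m^2/(2k^2)$. By~\eqref{sig} and the signature bound, it suffices to prove
\begin{equation}\label{goal}
g_4\bigl(T(m,m+1)\#T(k,-N)\bigr)\leq c\nu+O(m).
\end{equation}
Let $l=\lceil m/k\rceil$, and let $n$ be the least multiple of $3$ with $n\geq\nu$. Then
$$\tbinom l2\leq c\nu+O(m),\qquad cn=c\nu+O(1),\qquad k(l^2+n)=N+O(m).$$
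Consider the knot $K$ obtained by closing the braid
$$\rho_{k,l}\cdot\gamma_{k,n}^{-1}\cdot\sigma_1\cdots\sigma_{kl-1}\in B_{kl}.$$
At most $\binom l2$ positive twists remove the first factor, and at most $cn$ negative twists remove the second. The result is the unknot, so McCoy's theorem gives $g_4(K)\leq c\nu+O(m)$.

It remains to connect $K$ to the knot in~\eqref{goal} by $O(m)$ saddles. Deleting the third factor and at most $24$ letters of the second leaves the closure of
$$F_{kl}\cdot\bigl(F_k^{-l-n}\oplus F_k^{-l}\oplus\dots\oplus F_k^{-l}\bigr).$$
Use (b) $l$ times to split off the $l$ summands, and $l-1$ times in reverse to merge them into one closed $k$-braid. This takes fewer than $2kl$ saddles and produces
$$T(kl,kl)\sqcup T\bigl(k,-k(l^2+n)\bigr).$$
By (a) and the symmetry $T(p,q)=T(q,p)$, another $O(m)$ saddles turn these two links into $T(m,m+1)$ and $T(k,-N)$. A last saddle forms their connected sum, and~\eqref{goal} follows.
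\end{proof}

\end{document}
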